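\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FPC}{\ensuremath{\mathrm{FPC}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sse}{\subseteq}

\title{Maximum Matching and Minimum Cuts\\
in Counting Logic with Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Anderson, Dawar and Holm proved that fixed-point logic with counting (\FPC)
can define the matching number of a graph. We determine how many vertex
variables this takes: three suffice, and two do not. In particular, the
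Weisfeiler--Leman dimension of the matching number is exactly two. The same
three variables suffice for weighted $b$-matching with arbitrary edge bounds.
We first sharpen the \FPC{} reduction from linear optimisation to separation so
that it uses no additional variables. We then construct a three-variable
separation oracle for matching. Its main ingredient is a theorem on cuts: in an
undirected capacitated graph, the value of a minimum $(s,t)$-cut is determined
by the two-dimensional Weisfeiler--Leman colour of $(s,t)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fixed-point logic with counting (\FPC) is the usual point of reference in the
search for a logic for polynomial time. Its basic resource is the number of
variables. A sentence with $k$ vertex variables cannot separate two graphs that
agree on $C^k$, the $k$-variable fragment of first-order logic with counting
quantifiers. By the work of Cai, F\"urer and Immerman~\cite{CFI92}, these are
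the pairs of graphs that the $(k-1)$-dimensional Weisfeiler--Leman algorithm
fails to distinguish. Every graph parameter definable in \FPC{} therefore has a
finite \emph{Weisfeiler--Leman dimension}, the least dimension in which the
algorithm distinguishes all graphs on which the parameter differs.

Matching has been a test case for this logic since Blass, Gurevich and
Shelah~\cite{BGS99,BGS02} asked whether perfect matchings can be detected
without making choices. Anderson, Dawar and Holm~\cite{ADH13,ADH15} showed that
they can. They reduced linear optimisation to separation within \FPC, and
defined a separation oracle for the $b$-matching polytope. Their method has
since been extended to semidefinite programs~\cite{DW17,AO18}. It leaves the
number of variables unspecified. Arvind, Fuhlbr\"uck, K\"obler and
Verbitsky~\cite{AFKV19} observe that a bound extracted from this method is
unlikely to be optimal, and they seek exact dimensions instead. They prove that
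the \emph{fractional} matching number has dimension one. The matching number
does not, as a hexagon and a pair of triangles show. To our knowledge, the best
upper bound for it has remained the unspecified constant of~\cite{ADH13}.

Our main result, Theorem~\ref{thm:matching}, closes this gap. The matching
number is definable in \FPC{} with three vertex variables, and so its dimension
is exactly two. The result covers the weighted $b$-matching problem treated
in~\cite{ADH13} and also allows upper bounds on the edges, so it includes
$f$-factors. It has a purely combinatorial counterpart: the matching polytope
is closed under averaging over the classes of a coherent configuration. This is
obvious when the classes are the orbits of a group, but a coherent
configuration need not have any non-trivial automorphism.

We begin with linear programming in general. In Section~\ref{sec:opt} we show
that if $k$ variables express separation for a class of polytopes, then $k$
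variables express optimisation. The proof is a variant of the folding argument
of~\cite{ADH13}, with the partition of the coordinates fixed in advance.

Most of the work lies in the separation oracle. The oracle of~\cite{ADH13}
solves a flow problem for each pair $s,t$ of vertices. Merely to name the flow
from $s$ to $t$ on an edge $uv$ takes four variables, and for directed graphs
three variables really are too few to define the flow values
(Remark~\ref{rem:directed}). In Section~\ref{sec:cut} we prove that for
undirected graphs three are enough. The closest earlier result is the theorem
of Sun, Yang and Xu~\cite{SYX25}, conjectured by Godsil~\cite{God81}, that a
connected class of an association scheme has edge-connectivity equal to its
degree. They deduce that such a graph has a perfect matching if its order is
even. In our terms, this is the case of one vertex colour and one edge colour.
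We use their theorem, of which we include a short proof, as the base of our
argument. We pass to arbitrary capacities by taking quotients, and to
arbitrarily many vertex colours by averaging a multicommodity flow. A related
result for small \emph{vertex} cuts is due to Kiefer and Neuen~\cite{KN22}, who
showed that dimension two detects separators of size two.

In Section~\ref{sec:odd} we use the cut values to find families of small odd
cuts that are indexed by single vertices, where those of~\cite{ADH13} are
indexed by pairs. Such a family can be summed using three variables. This gives
the separation oracle, and with it the results on matching, in
Section~\ref{sec:matching}.

\section{Background}

Throughout, $V$ is a set of $n\ge1$ vertices. We identify a relation
$R\sse V\times V$ with its $0/1$ matrix and write $uR:=\{v\mid (u,v)\in R\}$.
The identity and all-ones matrices are $I$ and $J$. For vectors or matrices of
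the same shape, $\ip{x}{y}$ is the sum of the products of corresponding
entries. We call the classes of an equivalence relation on $V$ its
\emph{blocks}.

\subsection{Logics and Structures}

We use \FPC{} and the encoding of rational vectors and matrices as
in~\cite{ADH13}. A structure has an unordered vertex sort $V$, and may have
ordered sorts that index the bits of numbers. We write $\FPC^k$ for the
formulas with at most $k$ variables of the vertex sort, in which every vertex
variable free in the body of a fixed-point operator is bound by that operator.
Variables may be reused. There is no limit on variables ranging over numbers or
bit positions, both of which we call \emph{numerical}.

Unfolding the fixed points shows that $C^k$-equivalent graphs agree on all
$\FPC^k$ formulas without free vertex variables, for all values of the
numerical variables (see~\cite{Ott97}). By the Immerman--Vardi
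theorem~\cite{Imm86,Var82}, a polynomial-time computation on relations over the
numerical sorts can be expressed with no vertex variables at all.

\subsection{Linear Programming}

As in~\cite{ADH13}, a \emph{polytope} $P$ is a finite intersection of rational
half-spaces, possibly unbounded. The \emph{separation problem} asks, for a
point $y$, to confirm that $y\in P$ or to find $a$ with $\|a\|_\infty=1$ and
$\ip{a}{y}>\sup_{x\in P}\ip{a}{x}$. The \emph{optimisation problem} asks, for a
vector $w$, to find a point of $P$ maximising $\ip{w}{\cdot}$, or to report
that $P$ is empty or the objective unbounded. A class of polytopes
$P(\mathbf A)$, indexed by structures, is \emph{well described} if
$P(\mathbf A)$ can be defined by inequalities each of bit length polynomial in
the size of $\mathbf A$.

\begin{thm}[{\cite[Theorem 6.4.9]{GLS88}}]\label{thm:gls}
Given the dimension of a polytope, a bound on the bit length of each of its
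defining inequalities (both in unary), and a separation oracle, the
optimisation problem can be solved in oracle-polynomial time.
\end{thm}

\subsection{Cuts}

A \emph{capacity function} is a symmetric non-negative matrix
$c\in\QQ^{V\times V}$ with zero diagonal. The \emph{value} of a set $S\sse V$
is $\val_c(S):=\sum_{u\in S,v\notin S}c(u,v)$. We write $d_S$ for the $0/1$
matrix of the pairs separated by $S$. It is a pseudometric, and
$\ip{c}{d_S}=2\val_c(S)$. For $s\ne t$, let $\lambda_c(s,t)$ be the least value
of a set separating $s$ from $t$. For $\theta>0$, write $s\sim_\theta t$ if no
set of value less than $\theta$ separates $s$ from $t$. This is an equivalence
relation. We omit the subscript $c$ when it is clear.

Both $\val(S\cap S')+\val(S\cup S')$ and
$\val(S\setminus S')+\val(S'\setminus S)$ are at most $\val(S)+\val(S')$. By
the first inequality, for disjoint $A,B\sse V$ there is a least set among those
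of minimum value with $A\sse S\sse V\setminus B$. We denote it by $K(A,B)$. It
can be computed in polynomial time from a maximum flow. We use two further
classical results.

\begin{thm}[Gomory and Hu~\cite{GH61}]\label{thm:gh}
For every capacity function there is a tree on $V$ such that, for each tree
edge $st$, the two components left by deleting $st$ have value $\lambda(s,t)$.
\end{thm}

\begin{thm}[Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che77}]\label{thm:lc}
Let $c$ be a capacity function and let $X\sse V$ with $|X|\ge2$. The paths
joining distinct vertices of $X$ can be given non-negative rational weights so
that the paths using any edge $uv$ have total weight at most $c(u,v)$, and the
paths ending at any $x\in X$ have total weight
$\val(K(\{x\},X\setminus\{x\}))$.
\end{thm}

\subsection{Coherent Configurations}

A \emph{coherent configuration} on $V$ is a partition of $V\times V$ into
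\emph{classes} such that
\begin{enumerate}
\item the diagonal is a union of classes;
\item the transpose of a class is a class; and
\item for all classes $R,R',R''$, the number of $t$ with $(u,t)\in R$ and
$(t,v)\in R'$ is the same number $p(R,R',R'')$ for all $(u,v)\in R''$.
\end{enumerate}
The diagonal classes partition $V$ into \emph{fibres}. The configuration is
\emph{homogeneous} if there is just one fibre. By the third axiom, each class
$R$ lies in a product $X\times Y$ of fibres, and $|xR|$ is the same positive
number for all $x\in X$. We call $R$ \emph{functional} if this number is one.

A matrix or binary relation is \emph{invariant} if it is constant on each
class. A vector on $V$, or a subset of $V$, is invariant if it is constant on
each fibre. Invariant matrices are closed under products, transposition and
entrywise operations, and their row sums form invariant vectors. The
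\emph{average} $\bar x$ of a matrix $x$ is obtained by replacing each entry by
the mean over its class. Averaging preserves symmetry, and
\begin{equation}\label{eq:avg}
\ip{a}{\bar x}=\ip{a}{x}\qquad\text{for every invariant }a.
\end{equation}

\paragraph{Tables.}
Suppose that the classes are numbered. The \emph{table} of the configuration
lists the numbers $p(R,R',R'')$, the size and the transpose of each class, and
which classes are diagonal. We specify an invariant object by its values on the
classes. An output is \emph{computable from the table} if an algorithm produces
it from the table and the inputs, all specified in this way, in time polynomial
in $n$ and the length of these data. The algorithm has no access to individual
vertices. Inner products and the matrix operations above are computable from
the table.

\paragraph{Derived configurations.}
The classes inside $X\times X$, for a fibre $X$, form a homogeneous
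configuration. We may also adjoin a new vertex $z$, with new classes
$\{(z,z)\}$, $\{z\}\times X$ and $X\times\{z\}$ for each fibre $X$. In both
cases the new table is easily read from the old one. The third standard
construction is the quotient. For an equivalence relation $E$, let $c/E$ be the
capacity function on $V/E$ that gives the total capacity between distinct
blocks.

\begin{prop}\label{prop:quot}
Let $E$ be an invariant equivalence relation. The images $\hat R$ of the
classes $R$ form a coherent configuration on $V/E$, which is homogeneous if the
original one is. If $c$ is an invariant capacity function, then so is $c/E$.
The new table, the map $R\mapsto\hat R$ and $c/E$ are computable from the
table.
\end{prop}

\begin{proof}
The preimage of $\hat R$ is the support of the matrix $ERE$, so it is
invariant. If $\hat R'$ meets $\hat R$, then $R'$ meets this preimage and hence
lies in it. By symmetry, $\hat R'=\hat R$. So the images form a partition, and
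the first two axioms and the claim about homogeneity are clear.

Let $Q$ be the incidence matrix of vertices and blocks. A matrix $B$ on $V/E$
is constant on the images exactly when $QBQ^\top$ is invariant. Let $D$ be the
invariant diagonal matrix with entries $|vE|$. Then
\[
QBB'Q^\top=(QBQ^\top)D^{-1}(QB'Q^\top),\qquad Q(Q^\top cQ)Q^\top=EcE .
\]
The first identity gives the third axiom and computes its numbers. The second
deals with $c/E$, which is $Q^\top cQ$ with its diagonal set to zero.
\end{proof}

\section{Reducing Optimisation to Separation in $\FPC^k$}\label{sec:opt}

In this section we show that the reduction of~\cite{ADH13} can be carried out
with no increase in the number of vertex variables.

\begin{thm}[Optimisation to Separation]\label{thm:opt}
Let $1\le r\le k$. Consider a well-described class of polytopes
$P(\mathbf A)\sse\QQ^{V^r}$, where each relation of $\mathbf A$ has at most $k$
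vertex arguments. If its separation problem is expressible in $\FPC^k$, then so
is its optimisation problem.
\end{thm}

The reduction in~\cite{ADH13} merges coordinates to obtain an ordered linear
program, and starts again with a finer partition whenever the oracle tells two
merged coordinates apart. We begin with a partition that no $k$-variable oracle
can refine. For explicit linear programs, colour refinement is used in a
similar way in~\cite{GKMS14}.

\subsection{Stable Colourings}

Fix a structure and a colouring of $V^k$ by numbers. A \emph{test} is one of
the following functions of a tuple $(v_1,\dots,v_k)$:
\begin{itemize}
\item the truth value of an atomic formula, with its numerical arguments fixed;
\item the colour of $(v_{\pi(1)},\dots,v_{\pi(k)})$, for a map $\pi$ from
$\{1,\dots,k\}$ to itself;
\item for given $i$ and $j$, the number of vertices that yield a tuple of
colour $j$ when substituted for $v_i$.
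\end{itemize}
The colouring is \emph{stable} if every test is constant on every colour class.
We colour a shorter tuple by repeating its last entry until it has length $k$.

\begin{lem}\label{lem:stable}
A stable colouring is definable in $\FPC^k$. For any stable colouring, every
$\FPC^k$ formula with fixed numerical arguments has a constant truth value on
each colour class.
\end{lem}

\begin{proof}
Start with a single colour. Tests are indexed by tuples of numbers, so they are
ordered. While some test splits a class, take the first such test, and recolour
each tuple by the rank of its pair (old colour, test value) among the pairs
that occur. Whether a given pair occurs is expressed by an $\FPC^k$ formula
with no free vertex variables, so ranking needs no further vertex variables.
There are at most $n^k$ rounds. Recording the round as a numerical argument
makes this an inflationary induction.

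The second claim follows by induction on formulas and on the stages of fixed
points. The three kinds of test deal respectively with atomic formulas, with
applying an inductively defined relation to a tuple of variables, and with
counting or quantifying over vertices. Operations on numerical variables
clearly preserve the claim.
\end{proof}

For $k=3$ this lets us replace the writing of formulas by computation with
tables.

\begin{prop}\label{prop:table}
Given a fixed number of rational matrices and vectors on $V$, one can define in
$\FPC^3$ a numbered coherent configuration for which they are invariant,
together with its table. Hence every number or invariant object computable from
this table is definable in $\FPC^3$.
\end{prop}

\begin{proof}
Take the colouring of Lemma~\ref{lem:stable} and classify the pairs $(u,v)$ by
the colour of $(u,v,v)$. The first two kinds of test give the invariance of the
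inputs and the first two axioms. The colour of $(u,v,t)$ determines the classes
of $(u,t)$ and $(t,v)$, so the counting tests give the third axiom. The number
$p(R,R',R'')$ is defined by quantifying over $u,v$ and counting $t$. The rest
of the table and the values of the inputs are obtained similarly. Now apply the
Immerman--Vardi theorem, and define the output at $(u,v)$ by looking up the
value computed for its class.
\end{proof}

\subsection{Expressing Optimisation in $\FPC^k$}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $P=P(\mathbf A)$ and let $w$ be the objective. Define a stable colouring of
$(\mathbf A,w)$. Let $W\sse\QQ^{V^r}$ be the space of vectors that are constant
on the colour classes of $r$-tuples. For $y\in W$, encoded by using one bit
string for each class, the colouring is also stable for $(\mathbf A,y)$. By
Lemma~\ref{lem:stable}, any vector that the oracle returns at $y$ lies in $W$.

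Let $x\in P$, and let $\bar x\in W$ be its average over the colour classes. If
$\bar x\notin P$, the oracle gives $a\in W$ with $\ip{a}{\bar x}>\ip{a}{x}$,
whereas averaging preserves the inner product with any member of $W$. So
$\bar x\in P$. As $w\in W$, it is enough to solve the optimisation problem on
$P\cap W$.

The space $W$ has ordered coordinates, one for each colour of $r$-tuples. An
inequality is restricted to $W$ by summing its coefficients over each class.
Thus $P\cap W$ is well described, and a non-zero separating vector in $W$
restricts to a non-zero separating vector for $P\cap W$, which we normalise.

We simulate the algorithm of Theorem~\ref{thm:gls} by an inflationary induction
that records its computation in a relation on the numerical sorts. At an oracle
call, we define the query $y$ from its coordinates by looking up colours, and
substitute this definition in the separation formulas. We read each coordinate
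of the answer by quantifying existentially over a tuple of the appropriate
colour. A call thus has no free vertex variables, and it reuses the same $k$
variables internally. A last look-up of colours defines the optimal point.
\end{proof}

\section{Expressing Minimum Cut Values in $\FPC^3$}\label{sec:cut}

This section proves our main technical result. We fix a coherent configuration
on $V$, and put $\lambda_c=0$ on the diagonal in order to regard it as a
matrix.

\begin{thm}[Minimum Cut]\label{thm:cut}
If $c$ is an invariant capacity function, then $\lambda_c$ is invariant and
computable from the table. Consequently, the matrix of minimum $(s,t)$-cut
values of an undirected capacitated graph is definable in $\FPC^3$.
\end{thm}

The plan is to fix a threshold $\theta$ and repeatedly contract pairs with
$\lambda\ge\theta$, in the manner of Nagamochi and Ibaraki~\cite{NI92}. To stay
within coherent configurations, we must contract a whole class at once. So we
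need to show that if one pair has $\lambda\ge\theta$, then all pairs of some
class, possibly a different one, do too. There are two cases. If it costs at
least $\theta$ to isolate a vertex from the rest of its fibre, we find such a
class inside that fibre. If this happens in no fibre, then every pair $(s,t)$
with $\lambda\ge\theta$ lies in a functional class. Its cut problem then
depends on the single vertex $s$, and we treat such problems first.

\subsection{Cuts Indexed by One Vertex}

\begin{lem}\label{lem:rooted}
Let $c$ be an invariant capacity function and $X$ a fibre. Let $A,B$ be
invariant relations with $xA\cap xB=\emptyset$ for $x\in X$. Then the relation
\[
N:=\{(x,v)\mid x\in X,\ v\in K(xA,xB)\}
\]
is invariant, and $\val(xN)$ is the same for all $x\in X$. Both $N$ and this
value are computable from the table.
\end{lem}

\begin{proof}
Fix $x\in X$. The \emph{cells} $xR$, for classes $R\sse X\times V$, partition
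$V$. The total capacity between two distinct cells is
\[
\gamma(R,R')=\sum_{v\in xR'}(Rc)(x,v).
\]
As $Rc$ is invariant, this is independent of $x$ and computable from the table.

Let $K=K(xA,xB)$ and $f(R)=|K\cap xR|/|xR|$. All vertices of one cell have the
same total capacity to any other given cell. Therefore
\[
\sum_{u\in xR,\,v\in xR'}c(u,v)\bigl(1_K(u)-1_K(v)\bigr)
=\gamma(R,R')\bigl(f(R)-f(R')\bigr).
\]
For $0<\tau<1$, let $K_\tau$ be the union of the cells with $f>\tau$. The
triangle inequality gives
\[
\val(K)\ \ge\ \sum_{\{R,R'\}}\gamma(R,R')\,|f(R)-f(R')|
\ =\ \int_0^1\val(K_\tau)\,d\tau .
\]
Each $K_\tau$ contains $xA$ and avoids $xB$, so $\val(K_\tau)=\val(K)$ for
almost all $\tau$. For $\tau$ close to $1$, the set $K_\tau$ is the union of
the cells contained in $K$. Since $K$ is the least minimiser, it equals this
union. Thus $K$ corresponds to the least minimum cut, for the capacities
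$\gamma$, between the classes in $A$ and those in $B$. That problem does not
depend on $x$.
\end{proof}

\subsection{Homogeneous Configurations}

The next lemma follows from the theorem of Sun, Yang and Xu~\cite{SYX25} on
regular equiarboreal graphs. We give a proof to keep the paper self-contained.
It follows their electrical approach, which starts from Godsil's
observation~\cite{God81} that all edges have the same effective resistance. Our
first test function is a simplified form of their reduction to a network on
four nodes.

\begin{lem}\label{lem:godsil}
Let $R$ be an off-diagonal class of a homogeneous configuration, and let
$\Delta$ be the degree of the graph $\Gamma=(V,R\cup R^\top)$. A cut that
contains an edge of $\Gamma$ contains at least $\Delta$ edges of $\Gamma$.
\end{lem}

\begin{proof}
Let $L$ be the Laplacian of $\Gamma$. Its pseudo-inverse $L^+$ is a polynomial
in $L$, so it is invariant. Writing $1_u$ for a unit vector, it follows that
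$\rho=(1_u-1_v)^\top L^+(1_u-1_v)$ is the same for all edges $uv$. Summing over
the edges gives $\rho\Delta n/2=\operatorname{tr}(LL^+)<n$, so
$\rho<2/\Delta$. For an edge $uv$, the vector $1_u-1_v$ lies in the image of
$L$, and Cauchy--Schwarz gives $(f(u)-f(v))^2\le\rho\,f^\top Lf$ for every
vector $f$. Hence
\begin{equation}\label{eq:energy}
f^\top Lf>2\Delta\quad\text{whenever $uv$ is an edge, $f(u)=1$ and $f(v)=-1$.}
\end{equation}

Suppose that the lemma fails. Then some component of $\Gamma$ splits into
non-empty sets $S,S'$ joined by $m$ edges, with $1\le m<\Delta$. Choose the
split with $m$ least, and let $a(v)$ count the cut edges at $v$. Neither side
is a single vertex. So $a(v)\le\Delta/2$ for all $v$, since otherwise moving
$v$ would give a smaller cut. Choose a cut edge $uv$, with $u\in S$, that
minimises $\sigma=a(u)+a(v)$, and put $\eta=\Delta-\sigma\ge0$.

Let $f$ be $1$ at $u$, $-1$ at $v$, $\tau$ on $S\setminus\{u\}$, $-\tau$ on
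$S'\setminus\{v\}$, and zero elsewhere. Then
\begin{align*}
f^\top Lf&=4+(2\Delta-\sigma)(1-\tau)^2+(\sigma-2)(1+\tau)^2
            +4(m-\sigma+1)\tau^2\\
&=2\Delta+2-4(\eta+1)\tau+2\bigl(\Delta-1+2(m-\sigma+1)\bigr)\tau^2 .
\end{align*}
Minimising over $\tau$ and using~\eqref{eq:energy}, we get
$(\eta+1)^2<\Delta-1+2(m-\sigma+1)$, that is,
\begin{equation}\label{eq:eta}
\eta^2<2m-\Delta .
\end{equation}

In particular $m>\Delta/2$, so the cut edges do not form a star. As they form a
bipartite graph, two of them are disjoint. For any two disjoint cut edges, the
sum of $a$ over their four ends is at most $m$ plus the number of cut edges
among these ends. Thus $2\sigma\le m+4$. If equality holds, then any two
disjoint cut edges lie on a four-cycle of cut edges, and so the cut edges form
a complete bipartite graph with both parts of size at least two.

If $m\le\Delta-2$, then $2\eta\ge\Delta-2$, and~\eqref{eq:eta} gives
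$(\Delta-2)^2<4(\Delta-4)$, which is false for every $\Delta$. So
$m=\Delta-1$. Cuts in a graph with even degrees have even size, so $\Delta$ is
odd. Now $\eta\ge(\Delta-3)/2$, while
$\eta^2<\Delta-2\le((\Delta-1)/2)^2$. This forces $\eta=(\Delta-3)/2$, whence
$2\sigma=m+4$ and $\Delta\le7$. Two cases remain: $\Delta=5$ with cut
$K_{2,2}$, and $\Delta=7$ with cut $K_{2,3}$.

Start again from $f=1_u-1_v$, for which $f^\top Lf=2\Delta+2$. Let $Z$ consist
of the vertices of $S$ that lie on no cut edge. Suppose that $Z$ receives $h$
edges from $u$ and $\ell$ edges from the rest of $S\setminus Z$. Setting
$f=h/(h+\ell)$ on $Z$ lowers $f^\top Lf$ by $h^2/(h+\ell)$. The corresponding
change can be made independently in $S'$. On a side with just two ends of cut
edges we have $\ell=h$. For $\Delta=5$, each side has $h\ge2$ and saves at
least $1$. For $\Delta=7$, each side has $h\ge3$. The side with two ends saves
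at least $3/2$, and the other has $\ell\le10$ and saves at least $9/13$. In
both cases we reach $f^\top Lf\le2\Delta$, contrary to~\eqref{eq:energy}.
\end{proof}

When several classes carry capacity, a cut can have a value much smaller than
the degree. However, such a cut never separates a pair of largest capacity.

\begin{lem}\label{lem:heavy}
Let $g$ be an invariant capacity function on a homogeneous configuration, with
row sums $\theta>0$. If $g(s,t)$ is a largest entry of $g$, then
$\lambda_g(s,t)\ge\theta$.
\end{lem}

\begin{proof}
Let $\val_g(S)<\theta$, and let $E$ be the union of the classes that contain no
pair separated by $S$. We show that $(s,t)\in E$.

The relation $E$ is reflexive and symmetric. If $R,R'\sse E$ and
$p(R,R',R'')>0$, then every pair of $R''$ is linked by a pair of $R$ followed
by a pair of $R'$, and so $R''\sse E$. Hence $E$ is an invariant equivalence
relation, and $S$ is a union of its blocks. By homogeneity, the blocks have a
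common size $\beta$, and $q=\sum_{v\notin uE}g(u,v)$ does not depend on $u$.

The quotient configuration is homogeneous, and $g/E$ has row sums $\beta q$.
It is a non-negative combination of the graphs $\hat R\cup\hat R^\top$ with
$R\not\sse E$. By the definition of $E$, the set $S$ cuts an edge of each of
these graphs. Applying Lemma~\ref{lem:godsil} to each gives
\[
\beta q\le\val_g(S)<\theta .
\]
So the total capacity from $u$ to the other $\beta-1$ vertices of its block is
$\theta-q>(\beta-1)q$. Hence $\beta\ge2$ and some entry of $g$ exceeds $q$.
Every entry outside $E$ is at most $q$, so $(s,t)\in E$.
\end{proof}

\subsection{Several Fibres}

To apply Lemma~\ref{lem:heavy} to one fibre, we must account for paths through
the other fibres. Theorem~\ref{thm:lc} replaces these paths by direct edges.
The result need not be invariant, and there is no group over which to average
the paths. We therefore keep only the inequalities that the paths imply for
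pseudometrics. These do survive averaging.

\begin{lem}\label{lem:metric}
The average of a pseudometric is a pseudometric.
\end{lem}

\begin{proof}
Only the triangle inequality needs proof. Let $p(R,R',R'')>0$, and choose
uniformly a triple with $(u,t)\in R$, $(t,v)\in R'$ and $(u,v)\in R''$. By the
second and third axioms, each of the three pairs is uniformly distributed in
its class. Take expectations in $d(u,v)\le d(u,t)+d(t,v)$.
\end{proof}

Let $c$ be an invariant capacity function. For a fibre $X$ with $|X|\ge2$ and
$x\in X$, put $K_x:=K(\{x\},X\setminus\{x\})$. By Lemma~\ref{lem:rooted}, the
value $\iota_X:=\val_c(K_x)$ is independent of $x$ and computable from the
table.

\begin{lem}\label{lem:fibre}
If $|X|\ge2$ and $\iota_X>0$, then one can compute from the table an
off-diagonal class $R\sse X\times X$ such that $\lambda_c\ge\iota_X$ throughout
$R$.
\end{lem}

\begin{proof}
We seek an invariant capacity function $g$, supported on $X\times X$ and with
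row sums $\iota_X$ on $X$, such that
\begin{equation}\label{eq:metric}
\ip{g}{d}\le\ip{c}{d}\quad\text{for every invariant pseudometric $d$ on $V$.}
\end{equation}
Take the paths of Theorem~\ref{thm:lc}, and let $h(x,y)$ be the total weight of
those joining $x$ and $y$. The triangle inequality along each path gives
$\ip{h}{d}\le\ip{c}{d}$ for every pseudometric $d$. By~\eqref{eq:avg}, $\bar h$
satisfies~\eqref{eq:metric}. It is supported on $X\times X$, and its row sums
are constant on $X$ with mean $\iota_X$. So a suitable $g$ exists.

To find one, note that the invariant pseudometrics form a cone described by the
table. They are non-negative and symmetric, vanish on the diagonal, and satisfy
$d(R'')\le d(R)+d(R')$ whenever $p(R,R',R'')>0$. Write this system as $Md\ge0$.
By Farkas' lemma, \eqref{eq:metric} says that the linear form
$d\mapsto\ip{c-g}{d}$ is a non-negative combination of the rows of $M$. Hence
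$g$ and the multipliers can be found by solving a linear program of polynomial
size.

For any $S\sse V$, Lemma~\ref{lem:metric} and~\eqref{eq:avg} now give
\[
2\val_g(S)=\ip{g}{\overline{d_S}}\le\ip{c}{\overline{d_S}}=2\val_c(S).
\]
Let $R$ be a class on which $g$ is largest. By Lemma~\ref{lem:heavy}, applied
to the configuration on $X$, every $S$ separating a pair of $R$ has
$\val_g(S)\ge\iota_X$.
\end{proof}

We can now carry out the case distinction described at the start of the
section.

\begin{lem}\label{lem:progress}
Let $\theta>0$. From the table one can either find an off-diagonal class
contained in $\sim_\theta$, or conclude that $\sim_\theta$ is equality.
\end{lem}

\begin{proof}
If some fibre $X$ has $|X|\ge2$ and $\iota_X\ge\theta$, use
Lemma~\ref{lem:fibre}. Assume that there is no such fibre. We claim that if
$s\sim_\theta t$, then the class $R$ of $(s,t)$ is functional.

Let $Y$ be the fibre of $t$. The claim is clear if $|Y|=1$. Otherwise the sets
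$K_y$, $y\in Y$, are pairwise disjoint, by the standard argument for isolating
cuts (see, e.g., \cite{LP20}). Indeed, for $y\ne y'$ the sets
$K_y\setminus K_{y'}$ and $K_{y'}\setminus K_y$ still isolate $y$ and $y'$
within $Y$, and their values sum to at most $2\iota_Y$. So both are minimisers,
and $K_y=K_y\setminus K_{y'}$.

Since $\val(K_t)<\theta$ and $s\sim_\theta t$, we have $s\in K_t$. By
Lemma~\ref{lem:rooted}, the relation $\{(y,v)\mid y\in Y,\ v\in K_y\}$ is
invariant, so $s\in K_y$ for every $y\in sR$. Disjointness gives $sR=\{t\}$,
which proves the claim.

It remains to examine the off-diagonal functional classes $R$. By
Lemma~\ref{lem:rooted} with $A=I$ and $B=R$, the function $\lambda$ is constant
on each of them, and its value is computable from the table. Return a class
with value at least $\theta$ if there is one. If there is none, then
$\sim_\theta$ is equality by the claim.
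\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We show by induction on $n$ that $\sim_\theta$ is invariant, and compute it.
Apply Lemma~\ref{lem:progress}. If $\sim_\theta$ is equality, we are done.
Otherwise we obtain an off-diagonal class $R$ inside $\sim_\theta$. The
equivalence relation $E$ generated by $R$ is the support of $(I+R+R^\top)^n$,
so it is invariant and computable from the table. Every set of value less than
$\theta$ is a union of blocks of $E$. Hence $\sim_\theta$ is the preimage of
the corresponding relation for $c/E$, and we continue in the smaller
configuration given by Proposition~\ref{prop:quot}.

There are fewer than $n$ contractions, and all capacities that arise are sums
of entries of $c$. So the procedure takes polynomial time. As $\sim_\theta$ is
invariant for every $\theta$, so is $\lambda$. Its values are found by scaling
$c$ to integers and using binary search on $\theta$. Definability follows from
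Proposition~\ref{prop:table}.
\end{proof}

\begin{rem}\label{rem:directed}
The theorem fails for directed capacities. The Shrikhande graph is the Cayley
graph of $\ZZ_4^2$ with generators $\pm(1,0),\pm(0,1),\pm(1,1)$. It is strongly
regular with parameters $(16,6,2,2)$. Take three copies $v_1,v_2,v_3$ of each
vertex $v$. Classifying $(u_i,v_j)$ by $i$, $j$ and whether $u,v$ are equal,
adjacent or neither gives a coherent configuration. Give $u_1\to v_2$ capacity
$2$ and $u_2\to v_2$ capacity $1/12$ when $u,v$ are adjacent. Give $u_2\to v_3$
capacity $1$ when $u,v$ are adjacent, and $3$ otherwise.

Let $s,t$ be distinct and non-adjacent. Ignoring arcs within the middle layer,
a minimum $(s_1,t_3)$-cut has value $10$. The middle vertices on its source
side are the two common neighbours of $s$ and $t$, and any other choice costs
at least $11$. So the true minimum is $10+10/12$ if these neighbours are
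adjacent, and $11$ if they are not. With $s=(0,0)$, the two cases occur for
$t=(2,1)$ and $t=(2,0)$. The two pairs $(s_1,t_3)$ lie in the same class, and
hence have the same two-dimensional Weisfeiler--Leman colour.
\end{rem}

\section{Application: Minimum Odd Cut}\label{sec:odd}

Let $T\sse V$ have even size. Call a set $U$ \emph{odd} or \emph{even}
according to the parity of $|U\cap T|$. Padberg and Rao~\cite{PR82} find an odd
set of minimum value among the cuts of a Gomory--Hu tree. We use the tree only
in the analysis, to show that there is a family of small odd sets indexed by a
fibre.

\begin{thm}\label{thm:odd}
Let $c$ be an invariant capacity function, $T$ an invariant set of even size,
and $\theta>0$. From the table one can decide whether some odd set has value
less than $\theta$. If so, one can compute a fibre $X$ and an invariant
relation $N\sse X\times V$ such that $xN$ is such a set for every $x\in X$.
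\end{thm}

\begin{proof}
By Theorem~\ref{thm:cut}, the relation $E={\sim_\theta}$ is invariant and
computable from the table. So is the union $O$ of its odd blocks, since $O$ is
where the vector $E1_T$ is odd. A set of value less than $\theta$ is a union of
blocks. Thus, if $O$ is empty, no such set is odd.

Otherwise there are at least two odd blocks. In the tree of
Theorem~\ref{thm:gh}, contract the edges $st$ with $\lambda(s,t)\ge\theta$. The
nodes of the resulting tree are exactly the blocks of $E$. Take a leaf of the
smallest subtree containing all odd blocks. This leaf is an odd block, and its
edge in the subtree gives a cut of value less than $\theta$ that separates it
from all other odd blocks.

So for some $x\in O$ the set $K(xE,O\setminus xE)$ has value less than
$\theta$. Apply Lemma~\ref{lem:rooted} to each fibre inside $O$, with $A=E$ and
$B=(V\times O)\setminus E$. This finds a fibre $X$ all of whose vertices have
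that property, together with the relation $N$. Each $xN$ is a union of blocks,
exactly one of which is odd.
\end{proof}

Edge bounds in the matching problem also lead to cuts in which one edge carries
more than half of the value. These too can be indexed by single vertices.

\begin{lem}\label{lem:dominant}
Let $c$ be an invariant capacity function and $R$ an off-diagonal class with
$\lambda(u,v)<2c(u,v)$ for $(u,v)\in R$. Then $R$ or $R^\top$ is functional.
\end{lem}

\begin{proof}
All edges of the graph $R\cup R^\top$ have the same capacity. By hypothesis,
each lies in a cut containing no other edge of this graph. So the graph is a
forest with at least one edge. A leaf $u$ satisfies $|uR|=1$ or $|uR^\top|=1$.
\end{proof}

\section{Application: Maximum Matching}\label{sec:matching}

\subsection{The Matching Program}

An instance consists of degree bounds $b\in\NN^V$ and edge bounds
$\kappa\in\NN^{V\times V}$, written in binary, where $\kappa$ is symmetric with
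zero diagonal. A \emph{$(\kappa,b)$-matching} is a symmetric integer matrix $x$
with
\begin{equation}\label{eq:basic}
0\le x\le\kappa,\qquad \sum_{u\in V}x(u,v)\le b_v\quad(v\in V).
\end{equation}
Ordinary matchings arise when $\kappa$ is the adjacency matrix of a graph and
$b=1$. The $b$-matchings of~\cite{ADH13} arise when $\kappa$ is $\max_v b_v$ on
the edges and zero elsewhere. Let $P(\kappa,b)\sse\QQ^{V\times V}$ be the
convex hull of the $(\kappa,b)$-matchings.

For a symmetric matrix $x$, we write $x_e$ for its entry at an unordered pair
$e$, and $x(F)$ for the sum over a set $F$ of such pairs. For $U\sse V$, let
$\delta(U)$ be the set of pairs in $V$ with exactly one end in $U$, and let
$b(U)=\sum_{v\in U}b_v$.

\begin{thm}[{Edmonds and Johnson~\cite{EJ70}; see
\cite[Chapter 32]{Sch03}}]\label{thm:ej}
A symmetric matrix $x$ lies in $P(\kappa,b)$ if, and only if, it
satisfies~\eqref{eq:basic} and
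\begin{equation}\label{eq:blossom}
\sum_{e\sse U}x_e+x(F)\le\tfrac12\bigl(b(U)+\kappa(F)-1\bigr)
\end{equation}
for all $U\sse V$ and $F\sse\delta(U)$ such that $b(U)+\kappa(F)$ is odd.
\end{thm}

In particular, these polytopes are well described.

\subsection{Expressing Maximum Matching in $\FPC^3$}

The usual separation algorithm for~\eqref{eq:blossom} subdivides
edges~\cite{PR82}. We cannot afford this, since each new vertex would be named
by two variables. Following Letchford, Reinelt and Theis~\cite{LRT08}, we keep
the original vertices and use the capacities $\min(x_e,\kappa_e-x_e)$. As
in~\cite{ADH13}, we avoid choosing a violated constraint by summing a family of
them.

\begin{lem}\label{lem:sep}
Let $\kappa$, $b$ and $x\in\QQ^{V\times V}$ be invariant for a coherent
configuration. From the table one can decide whether $x\in P(\kappa,b)$ and, if
not, compute an invariant separating matrix.
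\end{lem}

\begin{proof}
Write $P=P(\kappa,b)$. When $x\notin P$, it is enough to find an inequality
with invariant coefficients that holds on $P$ and fails at $x$. Its coefficient
matrix is non-zero because $0\in P$, so it can be normalised. If $x$ violates
symmetry or~\eqref{eq:basic}, then it does so in the same way throughout a
class or a fibre, and we sum the corresponding constraints. Assume from now on
that $x$ is symmetric and satisfies~\eqref{eq:basic}.

\smallskip\noindent\emph{Step 1: translation into cuts.}
Adjoin a new vertex $z$ to the configuration. Let $F_0$ be the set of pairs $e$
in $V$ with $x_e>\kappa_e/2$. For a symmetric matrix $\xi$ on $V$ with zero
diagonal, define such a matrix $\phi(\xi)$ on $V\cup\{z\}$ by
\[
\phi(\xi)_e=
\begin{cases}
\kappa_e-\xi_e & \text{if }e\in F_0,\\
\xi_e & \text{if }e\sse V\text{ and }e\notin F_0,\\
b_v-\sum_{u\in V}\xi(u,v) & \text{if }e=\{v,z\}.
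\end{cases}
\]
The map $\phi$ is affine, and $c:=\phi(x)$ is an invariant capacity function
with $c_e\le\kappa_e/2$ for $e\sse V$. Let $T$ be the set of vertices at which
$\phi(0)$ has an odd row sum. It is invariant and has even size.

If $\xi$ is a $(\kappa,b)$-matching, then $\phi(\xi)$ is non-negative and
integral, and its row sums have the same parities as those of $\phi(0)$. So
$\val_{\phi(\xi)}(U)\equiv|U\cap T|\pmod2$ for all $U\sse V\cup\{z\}$. The
following inequalities therefore hold for all $(\kappa,b)$-matchings $\xi$, and
hence on $P$:
\begin{align}
\val_{\phi(\xi)}(U)&\ge1
 &&\text{for odd }U,\label{eq:I}\\
\val_{\phi(\xi)}(U)&\ge2\phi(\xi)_e
 &&\text{for even $U$ separating a pair $e\sse V$ with }\kappa_e=1.
 \label{eq:II}
\end{align}

Conversely, suppose that $x$ satisfies~\eqref{eq:I} and~\eqref{eq:II}. Take $U$
and $F$ as in Theorem~\ref{thm:ej}. Inequality~\eqref{eq:blossom} rearranges to
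\[
\sum_{v\in U}c(v,z)+x(\delta(U)\setminus F)+(\kappa-x)(F)\ \ge\ 1 .
\]
With $D=(F\mathbin{\triangle}F_0)\cap\delta(U)$, the left side is
\[
\val_c(U)+\sum_{e\in D}(\kappa_e-2c_e),
\]
in which every term is non-negative. If $U$ is odd, this is at least $1$
by~\eqref{eq:I}. Suppose that $U$ is even. Then
$\val_{\phi(0)}(U)=b(U)+\kappa(F_0\cap\delta(U))$ is even, while
$b(U)+\kappa(F)$ is odd. So some $e\in D$ has odd $\kappa_e$. If $\kappa_e=1$,
the left side is at least $1$ by~\eqref{eq:II}. If $\kappa_e\ge3$, it is at
least $c_e+(\kappa_e-2c_e)\ge3/2$. Hence $x\in P$.

\smallskip\noindent\emph{Step 2: finding a violated family.}
Theorem~\ref{thm:odd} with $\theta=1$ decides whether $x$
violates~\eqref{eq:I}. If it does, we obtain a fibre $X$ and an invariant
relation $N$ such that~\eqref{eq:I} fails for each set $uN$, $u\in X$.

Otherwise every set of $c$-value less than $1$ is even. Since $2c_e\le1$ when
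$\kappa_e=1$, it follows that $x$ violates~\eqref{eq:II} exactly when
$\lambda_c(u,v)<2c(u,v)$ for some pair with $\kappa(u,v)=1$. By
Theorem~\ref{thm:cut}, this condition depends only on the class $R$ of $(u,v)$
and can be tested from the table. If it holds for no class, then $x\in P$. If
it holds for $R$, then by Lemma~\ref{lem:dominant} we may assume that $R$ is
functional, with domain a fibre $X$. Lemma~\ref{lem:rooted}, with $A=I$ and
$B=R$, gives an invariant $N$ such that for each $(u,v)\in R$
inequality~\eqref{eq:II} fails for $U=uN$ and $e=\{u,v\}$.

\smallskip\noindent\emph{Step 3: summing.}
In both cases the matrix
\[
\sum_{u\in X}d_{uN}=N^\top(J-N)+(J-N)^\top N
\]
is invariant. Let $M$ be this matrix in the first case, and this matrix minus
$2(R+R^\top)$ in the second. Twice the sum of the violated inequalities reads
$\ip{M}{\phi(\xi)}\ge2|X|$ or $\ip{M}{\phi(\xi)}\ge0$, respectively. It holds
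on $P$ and fails at $x$. Finally,
\[
\ip{M}{\phi(\xi)}=\ip{M}{\phi(0)}
+\sum_{\substack{u,v\in V\\u\ne v}}
\bigl(\pm M(u,v)-M(u,z)-M(v,z)\bigr)\,\xi(u,v),
\]
where the sign is negative exactly when $\{u,v\}\in F_0$. These coefficients
are invariant and computable from the table.
\end{proof}

\begin{thm}[Maximum Matching]\label{thm:matching}\leavevmode
\begin{enumerate}
\item The separation and optimisation problems for the polytopes $P(\kappa,b)$
are expressible in $\FPC^3$. So is the maximum weight of a
$(\kappa,b)$-matching, for arbitrary rational edge weights.
\item If $\kappa$ and $b$ are invariant for a coherent configuration, then
$P(\kappa,b)$ is closed under averaging over its classes.
\item No sentence of $\FPC^2$ defines the graphs with a perfect matching. The
Weisfeiler--Leman dimension of the matching number is exactly two.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:sep} and Proposition~\ref{prop:table}, applied to
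$(\kappa,b,x)$, express separation in $\FPC^3$. Theorem~\ref{thm:opt}, with
$r=2$ and $k=3$, then defines an optimal point $x$ for any objective $w$. For a
symmetric matrix $w$ of edge weights, the maximum weight is $\ip{w}{x}/2$,
which is definable by Proposition~\ref{prop:table}.

For the second part, let $x\in P(\kappa,b)$. If $\bar x\notin P(\kappa,b)$,
then Lemma~\ref{lem:sep} gives an invariant $a$ with
$\ip{a}{\bar x}>\ip{a}{x}$, contrary to~\eqref{eq:avg}.

By the first part, $C^3$-equivalent graphs have the same matching number. A
hexagon and two disjoint triangles are regular of the same degree and order,
and so are $C^2$-equivalent. Only the hexagon has a perfect matching.
\end{proof}

Averaging also determines the sets on which the Gallai--Edmonds decomposition
of a graph is based.

\begin{cor}
In a graph, the set of vertices missed by some maximum matching and the set of
edges used by some maximum matching are definable in $\FPC^3$.
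\end{cor}

\begin{proof}
Take the configuration of Proposition~\ref{prop:table}, and let $\nu$ be the
matching number. By Theorem~\ref{thm:matching}, the average of a maximum
matching is a convex combination of matchings. Their mean size is $\nu$, so
they are all maximum. Thus, if some maximum matching misses one vertex of a
fibre $X$, then each vertex of $X$ is missed by some maximum matching. The same
reasoning applies to using an edge of a class $R$.

To test $X$, give an edge $e$ the weight $n+1-|e\cap X|$ and ask whether the
optimum exceeds $(n+1)\nu-|X|$. To test $R$, give weight $n+1$ to the edges in
$R\cup R^\top$ and weight $n$ to the others, and ask whether the optimum
exceeds $n\nu$. The number of $X$ or $R$ is a numerical parameter, so these
tests are in $\FPC^3$.
\end{proof}

\section{Conclusion}

We have shown that optimisation needs no more vertex variables than separation,
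and that the least number of vertex variables for maximum matching is three.
The same number suffices with weights, degree bounds and edge bounds, and for
the values of undirected minimum cuts. By Dvo\v{r}\'ak's
theorem~\cite{Dvo10}, the matching number and the edge-connectivity of a graph
are therefore determined by its homomorphism counts from graphs of treewidth at
most two. Those graphs are planar, so by~\cite{MR20} both parameters are also
preserved by quantum isomorphism. We close with two questions that our methods
do not settle.

\paragraph{General factors.}
Suppose that each vertex has a set of permitted degrees, with no gap of length
greater than one. The existence of a subgraph with permitted degrees can still
be decided in polynomial time~\cite{Cor88}. Is it definable in $\FPC^3$? Our
proof relies on the description of the polytope in Theorem~\ref{thm:ej}, and we
have no such description here.

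\paragraph{Number of rounds.}
Our formulas compute the stable colouring in full. Are polylogarithmically many
rounds of the Weisfeiler--Leman algorithm, in some fixed dimension, enough to
determine the matching number?

\end{document}
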